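\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Singular Set Need Not Be Smooth]{The Singular Set in the Obstacle Problem\\ Need Not Be Smooth}
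\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the classical obstacle problem $\Delta u=f\chi_{\{u>0\}}$, $u\ge 0$, in $\R^n$, with $f$ smooth and positive.
By a theorem of Franceschini and Zato\'n, the singular set is locally contained in a $C^\infty$ hypersurface once a lower dimensional exceptional set is removed.
We prove that the exceptional set cannot be dispensed with in any dimension $n\ge3$: there is a solution whose top stratum is not locally contained in a $C^{630}$ hypersurface, nor in any finite union of $C^\infty$ hypersurfaces.
The same phenomenon occurs in every stratum of dimension at least two.
For $f\equiv1$, we show that the covering manifolds satisfy no a priori estimates of high order.

The proof rests on a flexibility property of singular points.
Small components of the contact set act as point charges, and a perturbation of degree about $\sqrt J$ controls enough of them to create $J$ nearly collinear singular points at prescribed relative heights.
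\end{abstract}

\maketitle

\section{Introduction}

The obstacle problem is the basic example of an elliptic free boundary problem.
It describes a membrane pressed against a rigid body, and the same equation governs Hele-Shaw flows, optimal stopping, and equilibrium distributions of charge (see \cite{PSU12,Fig18}).

Its free boundary splits into a regular part and a singular part \cite{Caf77,Caf98}.
For smooth data, the regular part is a smooth hypersurface.
The singular part can be a Cantor set, so its regularity is measured by that of the manifolds which contain it.
A series of works has raised this regularity from $C^1$ to $C^\infty$, but the high order results all discard a lower dimensional set of singular points.

Here we ask whether this is a limitation of the methods or a feature of the problem.
We show that it is a feature of the problem in every dimension $n\geq 3$.

\subsection{The Obstacle Problem}
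Given a positive function $f\in C^\infty(B_1)$, with $B_1\subset\R^n$, we consider solutions $u\in C^{1,1}_{\rm loc}(B_1)$ to
\begin{equation}\label{eq.OP}
\Delta u=f\chi_{\{u>0\}}\quad\text{and}\quad u\ge0\quad\text{in }B_1.
\end{equation}
The set $\{u=0\}$ is the \emph{contact set}, and $\pa\{u>0\}\cap B_1$ is the \emph{free boundary}.
A free boundary point $X_\circ$ is \emph{singular} if
\[
r^{-2}u(X_\circ+r\,\cdot\,)\to p_{X_\circ}\quad\text{as}\quad r\downarrow0
\]
for some non-negative quadratic form $p_{X_\circ}$.
The set $\Sigma(u)$ of singular points is the union of the \emph{strata}
\[
\Sigma_m(u):=\{X_\circ\in\Sigma(u):\dim\{p_{X_\circ}=0\}=m\},\qquad m\in\{0,\dots,n-1\}.
\]

\subsection{Known Results}
Away from $\Sigma(u)$, the free boundary is a $C^\infty$ hypersurface \cite{Caf77,KN77}.
We recall what is known about $\Sigma(u)$ itself.

\subsubsection{Covering Whole Strata}
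Caffarelli \cite{Caf98} proved that $\Sigma_m(u)$ is locally contained in an $m$-dimensional $C^1$ manifold (see also \cite{Mon03}).
For $f\equiv1$, this was improved to $C^{1,\alpha}$ in the plane by Weiss \cite{Wei99}, and to a logarithmic modulus of continuity in all dimensions by Colombo, Spolaor, and Velichkov \cite{CSV18}.
Figalli and Serra \cite{FS19} then showed that Almgren's frequency is monotone on $u-p_{X_\circ}$, and that the blow-ups of this difference at points of $\Sigma_{n-1}(u)$ solve the thin obstacle problem.
They obtained a $C^2$ covering in the plane and a $C^{1,\alpha}$ covering of $\Sigma_{n-1}(u)$ in general.
The latter becomes $C^{1,1}$ when combined with the frequency gap of Franceschini and Savin \cite{FrSa24}.
For $n=2$ and analytic $f$, Sakai \cite{Sak91,Sak93} proved that the singular set consists locally of an isolated point or an analytic curve.

\subsubsection{Covering up to an Exceptional Set}
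Much more is true at most points.
Figalli, Ros-Oton, and Serra \cite{FRS20} expanded $u$ up to order almost five outside a set of dimension $n-2$.
Franceschini and Zato\'n \cite[Theorem 1.1]{FZ21} reached every order: for smooth $f$, there is a closed set $\Sigma^\infty\subset\Sigma(u)$, with $\dim_{\mathcal H}(\Sigma(u)\setminus\Sigma^\infty)\le n-2$, which is locally contained in a single $C^\infty$ hypersurface.

\subsubsection{Examples}
An exceptional set is certainly needed for the \emph{expansion} of $u$, as planar cusps and the anomalous points of \cite{FS19} show.
These examples, however, do not obstruct a smooth \emph{covering}.
Nor do the Cantor-like examples of Schaeffer \cite{Sch77}, whose singular points lie on a line.
To our knowledge, no solution with smooth $f$ was known to have a stratum which is not locally contained in a smooth manifold of the corresponding dimension.

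\subsection{Main Results}
Our first theorem provides such solutions for every stratum of dimension at least two.

\begin{theorem}\label{thm.main}
Let $n\ge3$ and $m\in\{2,\dots,n-1\}$.
There exist $f\in C^\infty(B_1)$, with $\frac12\le f\le\frac32$ and with $f-1$ vanishing to infinite order at the origin, and a solution $u$ to \eqref{eq.OP}, with $0\in\Sigma_m(u)$, for which the following holds.
Given $N\ge 1$, set
\begin{equation}\label{eq.K}
K:=70\,N\,(n-m+2)^2.
\end{equation}
If $\rho\in(0,1)$ and $S_1,\dots,S_N$ are relatively closed, $m$-dimensional, $C^K$ submanifolds of $B_\rho$, then
\[
\mathcal H^{m-2}\big((\Sigma_m(u)\cap B_\rho)\setminus(S_1\cup\dots\cup S_N)\big)>0.
\]
\end{theorem}

Here $\mathcal H^0$ is the counting measure.
Any embedded submanifold through the origin is relatively closed in a small ball.
So for the top stratum we obtain the following statement.

\begin{corollary}\label{cor.top}
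For every $n\ge3$, there is a solution to \eqref{eq.OP}, with $f$ smooth and $0\in\Sigma_{n-1}(u)$, such that in no neighborhood of the origin is $\Sigma_{n-1}(u)$ contained in
\begin{enumerate}[(i)]
\item a hypersurface of class $C^{630}$; or
\item a finite union of relatively closed hypersurfaces of class $C^\infty$.
\end{enumerate}
This remains true after removing any set of zero $\mathcal H^{n-3}$ measure.
\end{corollary}

In particular, the exceptional set in the covering theorem of \cite{FZ21} is necessary, and its dimension can be at least $n-3$.

The obstruction is not produced by the variation of $f$, which only serves to fit infinitely many scales into one solution.
When $f\equiv1$, it appears as a failure of estimates.

\begin{theorem}\label{thm.const}
Let $n\ge3$, $m\in\{2,\dots,n-1\}$, and $K:=70(n-m+2)^2$.
There are solutions $u_l$ to \eqref{eq.OP} with $f\equiv1$ such that the following hold.
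\begin{enumerate}[(i)]
\item They converge uniformly to an analytic solution $u_\infty$, and $\{u_\infty=0\}=\Sigma_m(u_\infty)$ is an analytic manifold tangent to $\R^m\times\{0\}$ at the origin.
\item If $\rho\in(0,1)$ and $\varphi_l:B_\rho\cap\R^m\to\R^{n-m}$ are $C^K$ maps whose graphs contain $\Sigma_m(u_l)\cap B_\rho$, then $\|D^K\varphi_l\|_{L^\infty}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have not tried to optimize the constant in \eqref{eq.K}.
Note that it depends on $n$ and $m$ only through the codimension $n-m$.
\end{remark}

\subsection{Strategy of the Proof}
It suffices to treat $m=2$, and then add variables on which nothing depends.
So we let $k:=n-m$ and work in $\R^{k+2}$, with points
\[
X=(x,z),\qquad x=(x_1,x_2)\in\R^2,\qquad z=(z_1,z')\in\R\times\R^{k-1}.
\]
All of our solutions are perturbations of
\begin{equation}\label{eq.u0}
u_\circ:=\frac1k\Big(\frac{\varrho^2-1}{4}-\frac12\log\varrho+\frac12|z'|^2\Big)
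\quad\text{where}\quad \varrho:=\sqrt{x_2^2+(1-z_1)^2}.
\end{equation}
This function satisfies $\Delta u_\circ=1$ in $B_1$.
It is non-negative, and vanishes exactly on the cylinder $\{\varrho=1,\ z'=0\}$, which contains the $x_1$-axis and consists of points of $\Sigma_2(u_\circ)$.
The heart of the paper is the following result.

\begin{proposition}\label{prop.main}
Let $k,J\ge1$ and $\theta\in\R^J$.
There exist $R_\circ\in(0,\frac12)$, $C>0$, and
\[
0<\gamma\le(k+2)(8\sqrt J+5)
\]
such that, for all small $\eps>0$, there is a solution $u_\eps\ge0$ to $\Delta u_\eps=\chi_{\{u_\eps>0\}}$ in $B_{R_\circ}\subset\R^{k+2}$ with the following properties.
\begin{enumerate}[(i)]
\item $u_\eps>0$ in $B_{R_\circ}\setminus B_{C\eps}$.
\item $u_\eps\to u_\circ$ uniformly in $B_{R_\circ}$ as $\eps\downarrow0$.
\item For some $b_\eps\in\R$, the points with
\[
x=(\eps j,0),\qquad z_1=\eps^\gamma(\theta_j+b_\eps),\qquad z'=0,\qquad j=1,\dots,J,
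\]
belong to $\Sigma_2(u_\eps)$.
\end{enumerate}
\end{proposition}

Take $J=K+1$ and $\theta_j=j^K$.
A $C^K$ graph through these points has a $K$-th derivative of size $\eps^{\gamma-K}$.
Since $\gamma$ grows only like $\sqrt K$, this blows up when $K$ is large, which gives Theorem~\ref{thm.const}.
Theorem~\ref{thm.main} follows by inserting infinitely many such configurations into $u_\circ$, in the spirit of Schaeffer's use of flat perturbations of the obstacle \cite{Sch77}.

To prove Proposition~\ref{prop.main}, we add to $u_\circ$ a small harmonic function whose values on the cylinder are given by a polynomial of degree $\lambda$ at scale $\eps$.
This polynomial is nearly zero along the $x_1$-axis, and is slightly negative near $M$ points off the axis.
Each of these points generates a small piece of contact set, which acts as a positive charge.
(When $k=1$, this is the regime in which \cite{FS19} finds the thin obstacle problem, although we will not need that fact.)

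The charges have two effects along the axis.
Their potential changes the minimum of the solution in the $z$ directions, and so decides where singular points occur.
Also, since the cylinder is curved, their field has a normal component, which displaces these points.
We show that the two effects can be prescribed independently at $J$ points with $M\le32J$ charges, by the convexity argument familiar from Tchakaloff's theorem on positive cubature \cite{Tch57}.
A polynomial in two variables controls $M$ charges with degree $\lambda\sim\sqrt M$, and this is the source of the square root.
Finally, a fixed point argument of Poincar\'e--Miranda type \cite{Mir40} makes the construction exact.

\subsection{Notation}
We write $D_r(x)$ for the closed disc in $\R^2$ of center $x$ and radius $r$, and $|\mu|$ for the mass of a non-negative measure $\mu$.
The \emph{potential} of a measure $\mu$ on $\R^{k+2}$ is $\int|X-Y|^{-k}\dd\mu(Y)$.
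In Sections~\ref{sec.prelim}--\ref{sec.fixed}, the data $k$, $J$, and $\theta$ are fixed, and $c$ and $C$ are positive constants which depend only on them.

\subsection{Structure of the Work}
In Section~\ref{sec.prelim}, we choose the charges and recall two classical facts.
In Section~\ref{sec.family}, we introduce a finite dimensional family of auxiliary obstacle problems and estimate their solutions.
Section~\ref{sec.fixed} selects one member of this family and proves Proposition~\ref{prop.main}.
The main results are deduced in Section~\ref{sec.main}, and Section~\ref{sec.final} comments on their scope.

\section{Point Charges and Preliminary Results}\label{sec.prelim}

\subsection{Choosing the Charges}
Set $v_j:=(j,0)\in\R^2$ for $j=1,\dots,J$.
For a function $g$ which is smooth near these points, let
\[
\cJ g:=\big(\pa^\alpha g(v_j)\big)_{|\alpha|\le4,\ 1\le j\le J}\in\R^{15J}.
\]
We work in the space
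\[
E:=\R^{15J}\times\big(\R^J/\R(1,\dots,1)\big),\qquad\dim E=16J-1,
\]
and denote classes in the second factor by square brackets.
To each $y\in\R^2$ with $y_2\ne0$, we associate the vector
\[
e(y):=\bigg(\cJ\big(|\,\cdot\,-y|^{-k}\big),\ \Big[\frac{y_2^2}{|v_j-y|^{k+2}}\Big]_{j}\bigg)\in E.
\]
Its two components record the two effects of a unit charge at $y$.
Finally, let $\Pi$ be the space of polynomials of degree at most $4$ in the single variable $x_2$, and let $E_\circ:=\{(\cJ\pi,0):\pi\in\Pi\}$.

Our first lemma says that positive charges are enough to produce any effect.

\begin{lemma}\label{lem.cone}
The convex cone generated by $E_\circ$ and $\{e(y):y_2\ne0\}$ is all of $E$.
\end{lemma}

\begin{proof}
If not, some non-zero linear functional on $E$ vanishes on $E_\circ$ and is non-negative on every $e(y)$.
Let $\beta_{j,\alpha}$ and $b_j$ be its coefficients.
Then $\sum_jb_j=0$, and testing with $\pi=x_2^l$ gives $\sum_j\beta_{j,(0,l)}=0$ for $l=0,\dots,4$.
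With $\Gamma(\xi):=|\xi|^{-k}$ on $\R^2$, we have
\[
F(y):=\sum_{j,\alpha}\beta_{j,\alpha}(\pa^\alpha\Gamma)(v_j-y)+\sum_jb_j\frac{y_2^2}{|v_j-y|^{k+2}}\ge0\quad\text{for}\quad y_2\ne0.
\]

Fix $y_2\ne0$.
The terms with $\alpha_1\ge1$ are $y_1$-derivatives of functions which vanish at infinity.
The other terms can be grouped into sums $\sum_j\beta_j\,g(y_1-j)$, with $\sum_j\beta_j=0$ and $g$ vanishing at infinity.
In both cases, the integral over $y_1\in[-R,R]$ tends to zero as $R\to\infty$.
Since $F\ge0$, we find that $F\equiv0$.

Now fix $j$.
The terms of $F$ with other indices are bounded near $v_j$.
Hence
\[
\sum_\alpha\beta_{j,\alpha}\pa^\alpha\Gamma(\xi)+b_j\,\xi_2^2\,|\xi|^{-k-2}
\]
is bounded near $\xi=0$.
It is a sum of homogeneous functions of negative degrees, so the part of each degree vanishes.
The part of degree $-k$ gives $\beta_{j,0}=b_j=0$.
For the others, regard $\xi$ as a complex variable.
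The function $\pa_\xi^p\pa_{\bar\xi}^q\Gamma$ is a non-zero multiple of $\xi^{-p}\bar\xi^{-q}|\xi|^{-k}$.
For fixed $p+q$, these functions have distinct angular frequencies, and so they are linearly independent.
Thus all $\beta_{j,\alpha}$ vanish, a contradiction.
\end{proof}

The vector we want to attain is
\[
\cO_*:=\Big(\big((\pa^\alpha|\,\cdot\,-v_j|^4)(v_j)\big)_{\alpha,j},\ \big[-\tfrac2k\theta_j\big]_j\Big)\in E.
\]
Let $d:=\lfloor8\sqrt J\rfloor$.

\begin{lemma}\label{lem.config}
There are distinct points $y_1,\dots,y_M\in\R^2$, none on the $x_1$-axis, with the following properties.
\begin{enumerate}[(i)]
\item The linear map $\cL:\Pi\times\R^M\to E$ given by $\cL(\pi,w):=(\cJ\pi,0)+\sum_iw_i\,e(y_i)$ is onto.
\item There is a pair $(\pi^\circ,w^\circ)$, with every $w_i^\circ>0$, such that $(\cJ x_1^2,0)+\cL(\pi^\circ,w^\circ)=\cO_*$.
\item There are polynomials $\ell_1,\dots,\ell_M$ on $\R^2$, of degree at most $d$, with $\ell_i(y_i)=1$ and $\ell_i(y_{i'})=0$ for $i'\neq i$.
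\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.cone}, we can pick at most $\dim E$ points whose vectors $e(y)$, together with $E_\circ$, span $E$.
Subtract the sum of these vectors from $\cO_*-(\cJ x_1^2,0)$.
By Lemma~\ref{lem.cone} and Carath\'eodory's theorem for cones, the result is, modulo $E_\circ$, a positive combination of at most $\dim E$ vectors $e(y)$.
Merging repeated points, we obtain (i) and (ii) with $M<32J$.
Because of (i), these two properties persist under small motions of the points.

The polynomials of degree at most $d$ form a space of dimension $\frac12(d+1)(d+2)>32J$.
So for each $i\le M$, one of them vanishes at $y_1,\dots,y_{i-1}$ but not identically.
Proceeding in order, we move $y_i$ slightly so that it lies off the zero set of this polynomial.
The evaluations at $y_1,\dots,y_M$ are then linearly independent, which is (iii).
\end{proof}

From now on, $y_i$ denotes one of these points.
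By (ii), the function
\begin{equation}\label{eq.G0}
G_\circ(x):=x_1^2+\pi^\circ(x_2)+\sum_{i=1}^Mw_i^\circ|x-y_i|^{-k}
\end{equation}
equals $|x-v_j|^4+O(|x-v_j|^5)$ near $v_j$.
We fix $r_\circ>0$ so small that the discs $D_{4r_\circ}(v_j)$ are disjoint, contain none of the points $y_i$, and satisfy
\begin{equation}\label{eq.G0pos}
G_\circ\ge\tfrac12|x-v_j|^4\quad\text{in}\quad D_{3r_\circ}(v_j).
\end{equation}

\subsection{Two Classical Facts}
The first concerns least superharmonic majorants.

\begin{lemma}\label{lem.reduite}
Let $\psi\ge0$ be continuous and compactly supported in $\R^{k+2}$, and let $W$ be the smallest superharmonic function with $W\ge\psi$.
Then $W$ is continuous, and it is the potential of a measure $\mu\geq0$ with $\supp\mu\subset\{W=\psi>0\}$.
Moreover, $\psi\mapsto W$ is $1$-Lipschitz in the uniform norm.
\end{lemma}

\begin{proof}
That $W$ exists, is continuous, and is harmonic in $\{W>\psi\}$ is classical (see \cite[Chapter 8]{HKM93}).
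By minimality, $W$ is bounded by a multiple of $|X|^{-k}$, so it is a potential by the Riesz decomposition theorem.
If $\mu\ne0$, then $W>0$ everywhere, which gives the claim on $\supp\mu$.
For the last claim, note that $W+\|\psi-\tilde\psi\|_{L^\infty}$ is a superharmonic majorant of $\tilde\psi$.
\end{proof}

The second is the optimal regularity theorem (see \cite{BK74,Caf98}).

\begin{lemma}\label{lem.reg}
Let $f$ be smooth and positive in a ball, and let $u\ge0$ be continuous there.
If $\Delta u\le f$ in the sense of distributions, with equality in $\{u>0\}$, then $u\in C^{1,1}_{\rm loc}$ and $\Delta u=f\chi_{\{u>0\}}$.
\end{lemma}

\section{A Family of Auxiliary Problems}\label{sec.family}

Let $\eps>0$ be small, and set
\begin{equation}\label{eq.param}
\lambda:=2d+6,\qquad a:=\eps^\lambda,\qquad\tau:=\eps^2(a\eps)^{k/2}.
\end{equation}
Our family is indexed by the compact convex set
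\[
\mathscr A:=\{(\pi,\delta)\in\Pi\times\R^M:|\pi-\pi^\circ|\le1\text{ and }|\delta_i|\le\eps\text{ for all }i\},
\]
where we have fixed a Euclidean norm on $\Pi$.
All estimates in this section are uniform on $\mathscr A$.

\subsection{The Polynomials}
For $(\pi,\delta)\in\mathscr A$, define
\[
p_\delta(x):=\Big(1-\sum_i\ell_i(x)\Big)^2+\sum_i\ell_i(x)^2\big(|x-y_i|^2-\delta_i\big)
\]
and
\[
P(x):=x_2^4\,p_\delta(x)+\tau\big(x_1^2+\pi(x_2)\big).
\]
The polynomial $P$ has degree at most $\lambda$ and bounded coefficients.
Let $\cD_i:=D_{\sqrt{2\eps}}(y_i)$ for $i=1,\dots,M$.
We begin by locating the set where $P$ is negative.

\begin{lemma}\label{lem.P}
There is a constant $C_1$ such that, with $\cD_0:=\{|x_1|\le C_1,\ |x_2|\le C_1\tau^{1/4}\}$, the following hold for all small $\eps$.
\begin{enumerate}[(i)]
\item $\{P\le0\}\subset\cD_0\cup\cD_1\cup\dots\cup\cD_M$, and these sets are disjoint.
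\item Outside $\cD_1\cup\dots\cup\cD_M$, we have $p_\delta\ge0$ and $P\ge-C\tau$. In $\cD_1\cup\dots\cup\cD_M$, we have $P\ge-C\eps$.
\item If $\delta_i=-\eps$, then $P>0$ in $\cD_i$. If $\delta_i=\eps$, then $P\le-c\eps$ in $D_{c\sqrt\eps}(y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $x\notin\cD_1\cup\dots\cup\cD_M$, and let $\rho:=\min\{1,|x-y_1|,\dots,|x-y_M|\}$.
Then $\rho^2\ge2\eps$, and $|x-y_i|^2-\delta_i\ge\rho^2/2$ for every $i$.
Either $|1-\sum\ell_i|\ge1/2$ or $\sum\ell_i^2\ge1/(4M)$, so $p_\delta\ge c\rho^2$.
As $|\pi|\le C(1+x_2^4)$ and $\tau\le\eps^2$, it follows that
\[
P(x)\ge c\rho^2x_2^4+\tau(x_1^2-C).
\]
This proves the first part of (ii).
If, in addition, $P(x)\le0$, then $|x_1|\le C$ and $\rho^2x_2^4\le C\tau$.
In particular, $x_2^4\le C\eps$.
So $x$ is close to the $x_1$-axis, whence $\rho\ge c$ and $x_2^4\le C\tau$.
This proves (i).

Now let $x\in\cD_i$.
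The first term of $p_\delta$, and the terms with index different from $i$, are non-negative and of size $O(|x-y_i|^2)$.
Thus
\[
-\delta_i\ell_i^2\le p_\delta\le C|x-y_i|^2-\delta_i\ell_i^2.
\]
Here $\ell_i=1+O(\sqrt\eps)$ and $c\le x_2^4\le C$.
Since $\tau\le\eps^2$, the remaining claims follow.
\end{proof}

\subsection{The Obstacles}
Near the origin, the cylinder $\{u_\circ=0\}$ is given by $z_1=\phi(x):=1-\sqrt{1-x_2^2}$ and $z'=0$.
By \eqref{eq.u0},
\[
ku_\circ=\tfrac12g_\circ\,(z_1-\phi)^2+\tfrac12|z'|^2
\]
for an analytic function $g_\circ(x,z_1)$ with $g_\circ(0)=1$.

Let $q(x)$ be a polynomial of degree at most $\lambda$.
By the Cauchy--Kovalevskaya theorem, there is a unique harmonic function $\mathcal Hq$ of $(x,z_1)$, defined near the origin, with $\mathcal Hq=q$ and $\pa_{z_1}\mathcal Hq=0$ on $\{z_1=\phi\}$.
Hence
\[
\mathcal Hq=q+\tfrac12(z_1-\phi)^2\,\mathcal Kq,
\]
with $\mathcal Kq$ analytic and linear in $q$.
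As $q$ ranges over a finite dimensional space, we can fix $R_\circ\in(0,\frac12)$ such that all of these functions are analytic in a neighborhood of $\overline{B_{R_\circ}}$, and $g_\circ\ge3/4$ there.

We apply this to $q_\eps(x):=\eps^{\lambda+2}P(x/\eps)$, whose coefficients are $O(\eps^2)$, and rescale.
That is, in $B_{R_\circ/\eps}$ we define
\begin{equation}\label{eq.V}
V(X):=\eps^{-\lambda-2}(ku_\circ+\mathcal Hq_\eps)(\eps X)=\frac{g_\eps\,(z_1-\phi_\eps)^2+|z'|^2}{2a}+P(x),
\end{equation}
where $g_\eps(X):=(g_\circ+\mathcal Kq_\eps)(\eps X)$ and $\phi_\eps(x):=\phi(\eps x)/\eps$.
Then $\Delta V=k/a$ and $g_\eps\ge1/2$ in $B_{R_\circ/\eps}$.
On bounded sets, and in every $C^l$ norm,
\begin{equation}\label{eq.gphi}
g_\eps=1+O(\eps)\quad\text{and}\quad\phi_\eps=\tfrac\eps2x_2^2+O(\eps^3).
\end{equation}

We would like to solve the obstacle problem with obstacle $-V$.
For the moment, however, we remove the constraint near the points $v_j$.
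Fix a smooth function $\zeta:\R^2\to[0,1]$ which vanishes on the discs $D_{2r_\circ}(v_j)$ and equals $1$ outside the discs $D_{3r_\circ}(v_j)$.
Set
\[
\psi(X):=\zeta(x)\max\{-V(X),0\}.
\]
By \eqref{eq.V} and Lemma~\ref{lem.P}, the set $\{V\le0\}$ lies in a ball $B_C$ independent of $\eps$.
So $\psi$ extends by zero to a continuous, compactly supported function on $\R^{k+2}$.
Let $W$ and $\mu$ be given by Lemma~\ref{lem.reduite}.
Note that $V$ and $W$ are even in $z'$.

On $\supp\mu$, we have $V<0$ and $\zeta>0$.
Hence, by \eqref{eq.V}, \eqref{eq.gphi}, and $\lambda\ge6$, every $(x,z)\in\supp\mu$ satisfies
\begin{equation}\label{eq.supp}
x\in\bigcup_{i=0}^M\cD_i,\qquad\min_j|x-v_j|\ge2r_\circ,\qquad\big|z_1-\tfrac\eps2x_2^2\big|+|z'|\le C\eps^3.
\end{equation}
We write $\mu=\mu_0+\dots+\mu_M$, where $\mu_i$ is the restriction of $\mu$ to $\cD_i\times\R^k$.

\subsection{Estimates}
The next lemma shows that the charge near the axis is negligible, and that $\delta_i$ controls the charge near $y_i$.

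\begin{lemma}\label{lem.mass}
For all small $\eps$ and all $i\in\{1,\dots,M\}$, the following hold.
\begin{enumerate}[(i)]
\item $|\mu_0|\le C\tau/|\log\eps|$ and $|\mu_i|\le C\eps^{3/2}$.
\item If $\delta_i=-\eps$, then $\mu_i=0$.
\item If $\delta_i=\eps$, then $|\mu_i|\ge c\tau/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_i$ be the potential of $\mu_i$, for $i=0,\dots,M$.
These functions are continuous, since $W$ is continuous and the supports are disjoint.

On $\supp\mu_0$, we have $W_0\le W=\psi\le C\tau$.
By the maximum principle, $W_0\le C\tau$ everywhere.
Let $I$ be the segment $\{|x_1|\le C_1+1\}$ of the $x_1$-axis.
Every $Y\in\supp\mu_0$ is within distance $C\sqrt\eps$ of the axis and has $|Y_1|\le C_1$, so the integral of $|\,\cdot\,-Y|^{-k}$ over $I$ is at least $c|\log\eps|$.
Integrating $W_0$ over $I$ gives $|\mu_0|\,|\log\eps|\le C\tau$.

For $i\ge1$, the support of $\mu_i$ has diameter at most $C\sqrt\eps$.
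At any of its points,
\[
c\,\eps^{-1/2}|\mu_i|\le W_i\le\psi\le C\eps.
\]
This proves (i), while (ii) is immediate from Lemma~\ref{lem.P}(iii).

Finally, suppose that $\delta_i=\eps$.
Consider the ball of center $(y_i,\phi_\eps(y_i),0)$ and radius $s:=c_1\sqrt{a\eps}$.
If $c_1$ is a small constant, then \eqref{eq.V} and Lemma~\ref{lem.P}(iii) give $W\ge\psi=-V\ge c\eps$ on this ball.
By (i), the potentials other than $W_i$ contribute at most $C\eps^{3/2}$ there.
So $W_i\ge c\eps$ on the ball.
The mean of $|\,\cdot\,-Y|^{-k}$ over a sphere of radius $s$ is at most $s^{-k}$, for every $Y$.
Therefore $|\mu_i|\ge c\eps s^k\ge c\tau/\eps$, by \eqref{eq.param}.
\end{proof}

We now turn to the behavior of $V+W$ near the points $v_j$.
By \eqref{eq.supp}, on the cylinder $D_{r_\circ}(v_j)\times\{|z|\le1\}$ the function $W$ is harmonic, and its derivatives of any fixed order are $O(|\mu|)$.
So, by \eqref{eq.V} and \eqref{eq.gphi}, $z\mapsto a(V+W)(x,z)$ is uniformly convex on $\{|z|\le1\}$, and attains its minimum at an interior point.
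This point is unique, depends smoothly on $x$, and by symmetry has the form $(Z(x),0)$ with $Z(x)\in\R$.
We define
\[
Q(x):=\min_{|z|\le1}(V+W)(x,z)\quad\text{for}\quad x\in D_{r_\circ}(v_j),\qquad\text{and}\qquad h_j:=Z(v_j).
\]

\begin{lemma}\label{lem.red}
For all small $\eps$ and every $j$,
\begin{equation}\label{eq.Q}
\Big\|Q-P-\sum_{i=1}^M|\mu_i|\,|\,\cdot\,-y_i|^{-k}\Big\|_{C^5(D_{r_\circ}(v_j))}\le C\big(\sqrt\eps\,|\mu|+|\mu_0|\big)
\end{equation}
and
\begin{equation}\label{eq.h}
\Big|\frac{2h_j}{ka\eps}+\sum_{i=1}^M|\mu_i|\frac{(y_i)_2^2}{|v_j-y_i|^{k+2}}\Big|\le C\big(\sqrt\eps\,|\mu|+|\mu_0|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi:=Z-\phi_\eps$.
The condition $\pa_{z_1}(V+W)=0$ at the minimum reads
\begin{equation}\label{eq.xi}
\xi(x)=-a\,\frac{\pa_{z_1}W}{\tilde g}\big(x,\phi_\eps(x)+\xi(x),0\big)
\quad\text{where}\quad\tilde g:=g_\eps+\tfrac12(z_1-\phi_\eps)\pa_{z_1}g_\eps.
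\end{equation}
By \eqref{eq.gphi}, $\tilde g=1+O(\eps)$ in $C^5$.
Differentiating \eqref{eq.xi}, we find that $\|\xi\|_{C^5}\le Ca|\mu|$, and so $\|Z\|_{C^5}\le C\eps$.
Consequently, in $C^5(D_{r_\circ}(v_j))$,
\[
Q-P=W(\,\cdot\,,Z,0)+\frac{g_\eps\xi^2}{2a}=W(\,\cdot\,,0,0)+O(\eps|\mu|).
\]
For $i\ge1$, the support of $\mu_i$ is within distance $C\sqrt\eps$ of $(y_i,0,0)$.
This gives \eqref{eq.Q}.

Next, as $\phi_\eps(v_j)=0$, we have $h_j=\xi(v_j)=O(a|\mu|)$.
By \eqref{eq.supp},
\[
\pa_{z_1}W(v_j,0,0)=k\int\frac{z_1\dd\mu(x,z)}{(|v_j-x|^2+|z|^2)^{(k+2)/2}}
=\frac{k\eps}2\int\frac{x_2^2\dd\mu(x,z)}{|v_j-x|^{k+2}}+O(\eps^3|\mu|).
\]
Inserting this into \eqref{eq.xi} yields
\[
-\frac{2h_j}{ka\eps}=\int\frac{x_2^2\dd\mu(x,z)}{|v_j-x|^{k+2}}+O(\eps|\mu|),
\]
and \eqref{eq.h} follows in the same way as \eqref{eq.Q}.
\end{proof}

\section{A Fixed Point Argument and the Proof of Proposition~\ref{prop.main}}\label{sec.fixed}

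In this section, we choose the parameters so that $V+W$ is a solution with the desired singular points.
For $(\pi,\delta)\in\mathscr A$, set
\[
G:=\frac{Q-x_2^4p_\delta}\tau,\qquad w:=\Big(\frac{|\mu_i|}\tau\Big)_{i=1}^M,\qquad
\cO:=\Big(\cJ G,\ \Big[-\frac{2h_j}{ka\eps\tau}\Big]_j\Big)\in E.
\]
We define the error $\cE\in E$ through
\begin{equation}\label{eq.E}
\cO=(\cJ x_1^2,0)+\cL(\pi,w)+\cE.
\end{equation}
By Lemmas~\ref{lem.mass} and \ref{lem.red},
\begin{equation}\label{eq.Ebound}
|\cE|\le C\sqrt\eps\,|w|+\frac C{|\log\eps|}.
\end{equation}

For fixed $\eps$, both $w$ and $\cE$ are continuous on $\mathscr A$.
Indeed, $V$ depends continuously on $(\pi,\delta)$, and hence so does $W$, in the uniform norm, by Lemma~\ref{lem.reduite}.
It follows that $\mu$ is weakly continuous.
Since the sets $\cD_i$ are fixed, compact, and disjoint, each $|\mu_i|$ is continuous.
Finally, $W$ is continuous in every $C^l$ norm on the cylinders over $D_{r_\circ}(v_j)$, where it is harmonic, and therefore so are $Z$ and $Q$.

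\begin{lemma}\label{lem.fixed}
For all small $\eps$, there is a pair $(\pi,\delta)\in\mathscr A$ for which
\[
\cO=\cO_*\quad\text{and}\quad|(\pi,w)-(\pi^\circ,w^\circ)|\le C/|\log\eps|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal R$ be a linear right inverse of $\cL$.
Let $\mathcal P$ be the radial retraction of $\Pi\times\R^M$ onto the closed ball about the origin of radius $\sigma:=\min\{1,\frac12\min_iw_i^\circ\}$.
Define
\[
(\hat\pi,\hat w):=(\pi^\circ,w^\circ)-\mathcal P\mathcal R\cE,
\]
so that $c\le\hat w_i\le C$.
Let $\hat\delta_i$ be the point of $[-\eps,\eps]$ closest to $\delta_i+\hat w_i-w_i$.
Then $(\pi,\delta)\mapsto(\hat\pi,\hat\delta)$ is a continuous map of $\mathscr A$ into itself, and by Brouwer's theorem it has a fixed point.

Consider this fixed point.
If $\delta_i=-\eps$, then $w_i=0<\hat w_i$ by Lemma~\ref{lem.mass}(ii), and so $\hat\delta_i>\delta_i$.
If $\delta_i=\eps$, then $w_i\ge c/\eps>\hat w_i$ by Lemma~\ref{lem.mass}(iii), and so $\hat\delta_i<\delta_i$.
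Both are impossible.
Hence $|\delta_i|<\eps$ for every $i$, which forces $w=\hat w$.

In particular, $|w|\le C$, and \eqref{eq.Ebound} gives $|\cE|\le C/|\log\eps|$.
For small $\eps$, the retraction therefore does not move $\mathcal R\cE$, and
\[
(\pi,w)=(\pi^\circ,w^\circ)-\mathcal R\cE.
\]
Applying $\cL$, and using \eqref{eq.E} and Lemma~\ref{lem.config}(ii), we conclude that $\cO=\cO_*$.
\end{proof}

With this choice of parameters, the constraint which we removed holds automatically.

\begin{proof}[Proof of Proposition~\ref{prop.main}]
Let $(\pi,\delta)$ be as in Lemma~\ref{lem.fixed}, and set $v:=V+W$ in $B_{R_\circ/\eps}$.
We proceed in three steps.

\smallskip
\noindent{\bf Step 1: Non-negativity.}
Fix $j$.
By \eqref{eq.G0}, \eqref{eq.Q}, and Lemmas~\ref{lem.mass} and \ref{lem.fixed}, $G\to G_\circ$ in $C^5(D_{r_\circ}(v_j))$ as $\eps\downarrow0$.
As $\cO=\cO_*$, the functions $G$ and $G_\circ$ have the same derivatives up to order four at $v_j$.
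So $|G-G_\circ|\le o(1)|x-v_j|^5$.
Since $p_\delta\ge0$ on this disc, \eqref{eq.G0pos} implies that
\begin{equation}\label{eq.Qpos}
Q\ge\tau G\ge\tfrac\tau4|x-v_j|^4\quad\text{in}\quad D_{r_\circ}(v_j).
\end{equation}
Thus $v\ge0$ whenever $x\in D_{r_\circ}(v_j)$ and $|z|\le1$.

Next, let $r_\circ\le|x-v_j|\le3r_\circ$ and $|z|\le\sqrt\eps$.
We discard the non-negative quadratic term in \eqref{eq.V}, the term $x_2^4p_\delta\geq0$, and the potential of $\mu_0$.
This leaves
\[
v(X)\ge\tau\big(x_1^2+\pi(x_2)\big)+\sum_{i=1}^M\int|X-Y|^{-k}\dd\mu_i(Y)=\tau\big(G_\circ(x)+o(1)\big)>0,
\]
uniformly in this region, by \eqref{eq.G0pos}.

Lastly, if $x\in D_{3r_\circ}(v_j)$ and $|z|\ge\sqrt\eps$, then $v\ge V\ge c\eps/a-C\tau>0$.

We have shown that $v\ge0$ where $\zeta<1$, and that $v>0$ where $0<\zeta<1$.
Where $\zeta=1$, we have $W\ge\psi\ge-V$.
Hence $v\ge0$ everywhere.

\smallskip
\noindent{\bf Step 2: The equation.}
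On $\supp\mu$, we have $W=-\zeta V>0$.
So $\zeta>0$ and $v=(1-\zeta)V\le0$ there, and Step 1 gives $v=0$.
In other words, $\Delta v\le k/a$, with equality in $\{v>0\}$.
By Lemma~\ref{lem.reg}, the function
\[
u_\eps(X):=\tfrac1k\,\eps^{\lambda+2}\,v(X/\eps)
\]
solves $\Delta u_\eps=\chi_{\{u_\eps>0\}}$ in $B_{R_\circ}$.
Since $v\geq V>0$ outside $B_C$, property (i) holds.
Moreover,
\[
k(u_\eps-u_\circ)=\mathcal Hq_\eps+\eps^{\lambda+2}W(\,\cdot\,/\eps)\quad\text{and}\quad0\le W\le\max\psi\le C\eps,
\]
which gives (ii).

\smallskip
\noindent{\bf Step 3: The singular points.}
Near $X_j:=(v_j,h_j,0)$, the function $v$ is smooth.
As $Q=x_2^4p_\delta+\tau G=O(|x-v_j|^4)$, we have $v(X_j)=0$, and by \eqref{eq.Qpos} this is an isolated zero.
The block $D^2_zv(X_j)$ is positive definite, and its Schur complement in $D^2v(X_j)$ is $D^2Q(v_j)=0$.
So $D^2v(X_j)$ has rank $k$, and $\eps X_j\in\Sigma_2(u_\eps)$.

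The second component of the identity $\cO=\cO_*$ says that $h_j=a\eps\tau(\theta_j+b_\eps)$ for some $b_\eps$ independent of $j$.
Thus (iii) holds with $\eps^\gamma=\eps^2a\tau$.
By \eqref{eq.param} and $\lambda\le16\sqrt J+6$,
\[
\gamma=\lambda+4+\tfrac k2(\lambda+1)\le8(k+2)\sqrt J+10+\tfrac72k\le(k+2)(8\sqrt J+5).
\]
The proposition follows.
\end{proof}

\section{The Main Results}\label{sec.main}

Throughout this section, $k:=n-m$.
We write points of $\R^n$ as $(X,x'')\in\R^{k+2}\times\R^{m-2}$.
If a solution in $\R^{k+2}$ is extended to be independent of $x''$, then the $m$-th stratum of the extension is $\Sigma_2\times\R^{m-2}$.
Also, thanks to the rescaling $u\mapsto r^{-2}u(r\,\cdot\,)$, it is enough to construct our solutions in some ball about the origin.

Given $N\ge1$, let $K$ be as in \eqref{eq.K}.
We apply Proposition~\ref{prop.main} with
\begin{equation}\label{eq.choice}
J:=NK+1\quad\text{and}\quad\theta_j:=j^K.
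\end{equation}
Since $N(k+2)\ge3$, we have $8\sqrt J\le67N(k+2)$ and $5\le2N(k+2)$.
Hence
\begin{equation}\label{eq.gap}
\gamma\le69N(k+2)^2<K.
\end{equation}
We will use the following consequence of Rolle's theorem.

\begin{lemma}\label{lem.rolle}
Let $\varphi\in C^K([\eps,\eps J])$ and $b\in\R$.
If $\varphi(\eps j)=\eps^\gamma(j^K+b)$ for $K+1$ values of $j\in\{1,\dots,J\}$, then $\varphi^{(K)}=K!\,\eps^{\gamma-K}$ at some point.
\end{lemma}

\begin{proof}
The function $t\mapsto\varphi(t)-\eps^{\gamma-K}t^K-\eps^\gamma b$ has $K+1$ zeros, so its $K$-th derivative has one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.const}]
Take $N=1$ in \eqref{eq.choice}, and consider the solutions $u_\eps$ along a sequence $\eps\downarrow0$, extended to be independent of $x''$.
Order the coordinates so that $\R^m$ is the space of $(x,x'')$.
Then (i) holds with limit $u_\circ$.
For (ii), restrict the $z_1$-component of $\varphi_l$ to the $x_1$-axis, and apply Proposition~\ref{prop.main}(iii), Lemma~\ref{lem.rolle}, and \eqref{eq.gap}.
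\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We first construct $u$, and then rule out the coverings.

\smallskip
\noindent{\bf Step 1: Gluing.}
Near the origin of $\R^{k+2}$, we use the cylindrical coordinates $(s,t,z')\in\R^2\times\R\times\R^{k-1}$ defined by
\[
x_1=s_1,\qquad x_2=(1-t)\sin s_2,\qquad z_1=1-(1-t)\cos s_2.
\]
In these coordinates, $u_\circ$ does not depend on $s$, and translations in $s$ are rigid motions of $\R^{k+2}$.
On $\{x_2=0\}$, they agree with the Cartesian ones.

Let $\Omega$ be a countable dense subset of the unit circle.
Let $(N_l,\omega_l)_{l\ge1}$ be a sequence in which each element of $\{1,2,\dots\}\times\Omega$ appears infinitely often.
Denote by $A_l$ the rigid motion $s\mapsto s+4^{-l}\omega_l$.
For each $l$, consider the solutions $u_\eps$ given by Proposition~\ref{prop.main} with the choice \eqref{eq.choice} for $N=N_l$.
Let $r_l$ be the smaller of $8^{-l}/4$ and the corresponding radius $R_\circ$.
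The balls $A_l(B_{r_l})$ are then disjoint subsets of $B_{1/2}\setminus\{0\}$.
Fix cut-off functions $\eta_l\in C_c^\infty(B_{r_l})$ with $0\le\eta_l\le1$ and $\eta_l=1$ in $B_{r_l/2}$.

For small $\eps$, Proposition~\ref{prop.main}(i) shows that $u_\eps>0$ in $B_{r_l}\setminus B_{r_l/4}$.
So $u_\eps-u_\circ$ is harmonic in this annulus, and by (ii) it tends to zero smoothly in the interior.
Define
\[
e_l:=\Delta\big(\eta_l(u_\eps-u_\circ)\big)\ \text{ outside }B_{r_l/3}\qquad\text{and}\qquad e_l:=0\ \text{ in }B_{r_l/3}.
\]
This is a smooth function supported in $B_{r_l}\setminus B_{r_l/2}$.
We choose $\eps=\eps_l\le 1/l$ so small that the above holds and
\[
\|e_l\|_{C^l}\le2^{-l}\quad\text{and}\quad\|u_{\eps}-u_\circ\|_{L^\infty}\le r_l^3.
\]
Writing $u^{(l)}$ for the resulting solution, we set
\[
u:=u_\circ+\sum_{l\ge1}\big(\eta_l(u^{(l)}-u_\circ)\big)\circ A_l^{-1}\quad\text{and}\quad f:=1+\sum_{l\ge1}e_l\circ A_l^{-1}\quad\text{in}\quad B_{1/2}.
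\]
The second series converges in every $C^j$ norm, and its terms have disjoint supports which avoid the origin.
So $f$ is smooth, $|f-1|\le\frac12$, and $f-1$ vanishes to infinite order at the origin.

As $u_\circ\circ A_l=u_\circ$, we have $u\circ A_l=\eta_lu^{(l)}+(1-\eta_l)u_\circ$ in $B_{r_l}$.
Hence $u\ge0$.
In $A_l(B_{r_l/2})$, the function $u$ solves \eqref{eq.OP} with $f=1$.
Away from the origin and the closed balls $A_l(\overline{B_{r_l/3}})$, it is smooth, satisfies $\Delta u=f$, and vanishes only on the cylinder, which is a null set.
Thus $\Delta u=f\chi_{\{u>0\}}$ in $B_{1/2}\setminus\{0\}$.
Since $u$ and the right-hand side are bounded, the origin is removable, and $u\in C^{1,1}_{\rm loc}$ by Lemma~\ref{lem.reg}.
Also, $u-u_\circ=O(|X|^3)$, so $0\in\Sigma_2(u)$.

We extend $u$ and $f$ to be independent of $x''$.
By Proposition~\ref{prop.main}(iii), $\Sigma_m(u)$ contains the points
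\begin{equation}\label{eq.points}
s=4^{-l}\omega_l+(\eps_lj,0),\qquad t=\eps_l^\gamma(j^K+b_{\eps_l}),\qquad z'=0,\qquad x''\text{ arbitrary},
\end{equation}
for $j=1,\dots,J$, where $K$, $J$, and $\gamma$ are those associated with $N_l$.

\smallskip
\noindent{\bf Step 2: No covering exists.}
Suppose, to the contrary, that $S_1,\dots,S_N$ are as in the statement and cover $\Sigma_m(u)\cap B_\rho$ up to a set of zero $\mathcal H^{m-2}$ measure.
For each $l$ and $j$, the points \eqref{eq.points} form an $(m-2)$-dimensional plane.
As the union of the $S_i$ is relatively closed, it contains all points of these planes that lie in $B_\rho$.
Shrinking $\rho$ and discarding some of the manifolds, we may assume that each $S_i$ passes through the origin.

We work in the coordinates $(s,t,z',x'')$, and let $L:=\{t=0,\ z'=0\}$.
If $T_0S_i\ne L$, then $T_0S_i\cap L$ is a proper subspace of $L$.
The density of $\Omega$ allows us to pick $\omega\in\Omega$ and $\nu\in\R^{m-2}$ such that the vector $(\omega,0,0,\nu)$ lies in none of these subspaces.
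We restrict attention to the infinitely many $l$ with $(N_l,\omega_l)=(N,\omega)$.
Let $Y_{l,j}$ be the point \eqref{eq.points} with $x''=4^{-l}\nu$.
Its first $k+2$ components describe a point of $A_l(B_{r_l})$, and $4^lr_l\to0$.
Therefore
\[
4^l\,Y_{l,j}\to(\omega,0,0,\nu)\quad\text{as}\quad l\to\infty.
\]
So, for large $l$, the points $Y_{l,j}$ can only lie on those $S_i$ with $T_0S_i=L$.

Near the origin, each such $S_i$ is the graph of a $C^K$ map over $L$.
Let $\varphi_i(s,x'')$ be its $t$-component.
Since $J=NK+1$, for each large $l$ one of these graphs contains $K+1$ of the points $Y_{l,1},\dots,Y_{l,J}$.
We apply Lemma~\ref{lem.rolle} to the restriction of $\varphi_i$ to the line through their projections onto $L$.
It shows that
\[
\pa_{s_1}^K\varphi_i=K!\,\eps_l^{\gamma-K}
\]
at a point which tends to the origin as $l\to\infty$.
By \eqref{eq.gap}, the right-hand side tends to infinity.
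This contradicts the continuity of the finitely many functions $\pa_{s_1}^K\varphi_i$ at the origin, and completes the proof.
\end{proof}

Corollary~\ref{cor.top} is the case $m=n-1$, for which \eqref{eq.K} reads $K=630N$.

\section{Final Remark: The Scope of the Construction}\label{sec.final}

Two geometric features were essential.
The first is that the limiting singular set has dimension at least two, so that the number of available charges is quadratic in the degree.
For this reason, the construction says nothing about $\Sigma_1(u)$, and in particular nothing about the plane.
The second is that the cylinder is not umbilical.
Its curvature produces the kernel $y_2^2|v_j-y|^{-k-2}$, which is not a multiple of $|v_j-y|^{-k}$.
This is what allows the heights to be prescribed independently in Lemma~\ref{lem.cone}.

Our results show that the covering manifolds have only finite regularity in general, but they do not determine the best exponent.
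They also leave open whether a single solution with analytic $f$ can have a top stratum which is not locally contained in a smooth hypersurface.
By Theorem~\ref{thm.const}, a proof of smoothness in that case cannot proceed through uniform estimates for the covering graph.

\end{document}
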